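\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\PA}{P\mathfrak{A}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\KG}{\mathsf{K}_{\mathbf G}}

\title[Complexity of partial annular semigroups]{Krohn--Rhodes complexity of partial annular semigroups and their subsemigroups}
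\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial annular semigroup $\PA_n$ is shown to have Krohn--Rhodes complexity $\lfloor\frac n2\rfloor$ for every $n$. For even $n$ this solves a problem of Auinger. For even $n\ge4$ it is further shown that every proper subsemigroup of $\PA_n$ has complexity at most $\frac n2-1$. Hence Auinger's formula $c(\mathfrak A_n)=\frac n2-1$ for the annular semigroup extends to all semigroups $S$ with $\mathfrak A_n\subseteq S\subsetneq\PA_n$, and the type~I--type~II lower bound of Rhodes and Tilson is not sharp for $\PA_n$. The complexity of every submonoid of $\PA_n$ containing the Motzkin monoid is also determined.
\end{abstract}

\maketitle

\section{Introduction and Background}

By the theorem of Krohn and Rhodes \cite{KR}, every finite semigroup $S$ can be obtained from groups and aperiodic semigroups by wreath products and division. The least number of groups required is the \emph{complexity} $c(S)$. Margolis, Rhodes and Schilling \cite{MRS1,MRS2} have given a proof that $c(S)$ is computable. An algorithm, however, treats one semigroup at a time, and finding the complexity of all members of an infinite family remains a separate task. Recent work of this kind includes \cite{MRgraph,Nehaniv}.

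For semigroups of Brauer type this task was taken up by Auinger \cite{Auinger}. He proved that the Brauer semigroup $\mathfrak B_n$ and its partial version $P\mathfrak B_n$ have complexity $\lfloor\frac n2\rfloor$. For odd $n$ he obtained the same value for the annular semigroup $\mathfrak A_n$, which originates in \cite{Jones}, and for the partial annular semigroup $\PA_n$. For even $n\ge4$ he found the smaller value $c(\mathfrak A_n)=\frac n2-1$, and showed that $\frac n2-1\le c(\PA_n)\le\frac n2$. He left open which of the two values is correct, even for $n=4$, and we know of no later progress on this question.

We shall prove that, for every even $n\ge4$,
\[
c(\PA_n)=\frac n2,\qquad\text{while}\qquad c(S)\le\frac n2-1\ \text{ for every subsemigroup } S\subsetneq\PA_n .
\]
The first statement completes the computation for all four families. The second shows that the drop in complexity observed for $\mathfrak A_n$ occurs in every proper subsemigroup of $\PA_n$. It also explains why the problem was out of reach of the methods in \cite{Auinger}. The lower bounds there come from the type~I--type~II bound of Rhodes and Tilson \cite{RT}, and we shall see that for $\PA_n$ this bound equals $\frac n2-1$.

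The classical example for which that bound fails is the Tall Fork of Rhodes \cite{kernel}, a semigroup of complexity $2$ in which two cyclic groups have to be used one after the other; see also \cite{HRS,master}. Our lower bound borrows this idea. The rotation groups of ranks $m$ and $m-1$ together force the rotation group of rank $m-2$ to occur one level higher in any decomposition. We prove this relative to an arbitrary pseudovariety, so that the argument can be iterated. A level-by-level passage from one subgroup to the next also underlies the essential dependencies of Rhodes \cite{wild} and the critical dependencies of Derets and Nehaniv (see \cite{Nehaniv}), where each step starts from a single group. Our upper bound adapts Tilson's approach to the Ideal Theorem \cite{Tilson} and combines it with two explicit flows, in the spirit of the Presentation Lemma \cite{AHNR,HRS}. No results on flows are presupposed.

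Section~\ref{prelim} fixes notation and lists the results on complexity that we use. In Section~\ref{full} we compute $c(\PA_n)$ (Theorem~\ref{main}). Section~\ref{subs} establishes the bound for proper subsemigroups (Theorem~\ref{critical}) and ends with its consequences. All semigroups, other than free ones, are finite. Our general reference is \cite{RS}.

\section{Preliminaries}\label{prelim}

\subsection{Partial annular diagrams}
Place the points of $[n]=\{1,\dots,n\}$ in cyclic order on the inner boundary of an annulus, and $1',\dots,n'$ correspondingly on the outer boundary. An element of $\PA_n$ is a partition of these $2n$ points into singletons and pairs, such that the pairs can be drawn as disjoint \emph{strings} in the annulus. Strings $\{i,j\}$, $\{i',j'\}$ and $\{i,j'\}$ are called \emph{inner}, \emph{outer} and \emph{through} strings, respectively. To form $\alpha\beta$, identify each point $i'$ of $\alpha$ with the point $i$ of $\beta$, and record which of the remaining points are connected. The diagrams without singletons form $\mathfrak A_n$. Exchanging primed and unprimed points gives an involutory anti-automorphism $^*$ with $\alpha\alpha^*\alpha=\alpha$.

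The through strings of $\alpha$ define a partial injection $\bar\alpha$ of $[n]$, written on the right, which preserves the cyclic order. Its domain and range, both regarded as subsets of $[n]$, are denoted by $\dom\alpha$ and $\ran\alpha$. Their size is the \emph{rank} $\rk\alpha$. Conversely, every partial injection preserving the cyclic order is an element of $\PA_n$ without inner and outer strings. We call these elements \emph{rook diagrams}. All elements of rank at least $n-1$ are rook diagrams.

Let $e_m$ be the identity map of $[m]$. For $m\ge1$ let $\zeta_m$ be the rook diagram with domain $[m]$ given by $i\mapsto i+1\pmod m$, and put $H_m=\langle\zeta_m\rangle$. For $m\ge2$ let $\chi_m$ be obtained from $e_{m-2}$ by adding the outer string $\{(m-1)',m'\}$. We identify $\PA_m$ with $e_m\PA_ne_m$ by adding singletons. The ideal of all elements of $\PA_n$ of rank at most $m$ is denoted by $I_m$.

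Two elements $\alpha,\beta$ are $\gR$-related if and only if $\alpha\alpha^*=\beta\beta^*$, that is, if and only if they have the same domain and the same inner strings. The relation $\gL$ is described dually. In particular, $H_m$ is the $\gH$-class of $e_m$. Let $\rk\alpha=m$, let $\rho$ be a rook diagram with domain $\ran\alpha$ and range $[m]$, and put $a=\alpha\rho$ and $b=a^*\alpha$. Then $aa^*=\alpha\alpha^*$ and $a^*a=e_m$, whence
\begin{equation}\label{factor}
\alpha=ab,\qquad a\mathrel{\gL}e_m\mathrel{\gR}b .
\end{equation}
So the $\gJ$-classes are given by the rank, and $I_m=\PA_ne_m\PA_n$. By finiteness, $\rk\alpha\beta=\rk\alpha$ implies $\alpha\beta\mathrel{\gR}\alpha$, and dually.

We need a generating set. The part of the following proof that concerns rook diagrams is well known; compare \cite{Fernandes}.

\begin{lemma}\label{generators}
If $n\ge2$, then $\PA_n=\langle\zeta_n,\zeta_{n-1},\chi_n,\chi_n^*\rangle$.
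\end{lemma}

\begin{proof}
Let $S$ be the right-hand side. It is closed under $^*$ and contains $H_nH_{n-1}H_n$, the set of all elements of rank $n-1$. Among these are the partial identities of rank $n-1$, and the maps which send $i+1$ to $i$ and fix all points other than $i,i+1$. Products of such maps give the order-preserving bijection from any proper subset of $[n]$ onto an initial segment. Hence $S$ contains all order-preserving partial injections. Multiplying these by powers of $\zeta_n$, we obtain all rook diagrams.

We now show that $\alpha\in S$ for all $\alpha\in\PA_n$, by induction on the number of inner and outer strings. By symmetry we may assume that $\alpha$ has an outer string. In a drawing of $\alpha$, each outer string bounds a disc together with an arc of the outer circle. Choose a string $\{i',j'\}$ whose disc is minimal, the arc running from $i'$ to $j'$ in the positive direction. All marked points inside this arc are singletons. Let $y_1',\dots,y_t'$ be the primed non-singletons other than $i',j'$, listed in cyclic order starting after $j'$. Then
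\[
\rho\colon\quad l\mapsto y_l\ \ (1\le l\le t),\qquad n-1\mapsto i,\qquad n\mapsto j
\]
is a rook diagram. If $\alpha_0$ arises from $\alpha$ by deleting the string $\{i',j'\}$, then $\alpha=\alpha_0\rho^*\chi_n\rho\in S$.
\end{proof}

\subsection{Krohn--Rhodes complexity}
Let $\bA$ and $\bG$ be the pseudovarieties of aperiodic semigroups and of groups. For pseudovarieties $\bW,\bV$, the pseudovariety $\bW*\bV$ consists of the divisors of semidirect products $W\rtimes T$ with $W\in\bW$ and $T\in\bV$. We write their multiplication as $(w,t)(w',t')=(w\cdot{}^tw',tt')$. The semigroups of complexity at most $k$ form the pseudovariety $\bC_k$, where $\bC_0=\bA$ and $\bC_{k+1}=\bA*(\bG*\bC_k)$. A \emph{relational morphism} from $S$ to $T$ is a subsemigroup of $S\times T$ that projects onto $S$. The idempotent power of $s$ is denoted by $s^\omega$.

Complexity does not increase under division or on adjoining a zero. Moreover, $c(S\times T)=\max\{c(S),c(T)\}$ and $c(S\wr T)\le c(S)+c(T)$, and inverse semigroups have complexity at most $1$ \cite[Chapter 4]{RS}. We use three deeper results. The first is the Fundamental Lemma of Complexity of Rhodes; see \cite{fundamental} and \cite[Section 4.9]{RS}.

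\begin{lemma}\label{FL}
Suppose there is a relational morphism from $S$ to $T$ under which the inverse image of every idempotent is aperiodic. Then $c(S)\le c(T)$.
\end{lemma}

The other two are the Ideal Theorem \cite[Theorem 4.9.17]{RS} and a result of Allen and Rhodes \cite[Proposition 4.12.20]{RS}.

\begin{lemma}\label{ideal}
If $I$ is an ideal of $S$, then $c(S)\le c(I)+c(S/I)$.
\end{lemma}

\begin{lemma}\label{local}
If $e\in S$ is idempotent, then $c(SeS)=c(eSe)$.
\end{lemma}

Since $\PA_n/I_{n-2}$ is an inverse semigroup, the last two lemmas give, by induction as in \cite{Auinger},
\begin{equation}\label{upper}
c(I_m)=c(\PA_m)\le\Big\lfloor\frac m2\Big\rfloor\qquad(1\le m\le n).
\end{equation}

Finally we recall the lower bound of Rhodes and Tilson \cite{RT}. A \emph{$\mathcal T_1$-semigroup} is a semigroup generated by a chain in its $\gL$-order. The \emph{type II subsemigroup} $\KG(T)$ is the set of elements of $T$ that are related to $1$ by all relational morphisms into groups. If $T$ is a non-aperiodic $\mathcal T_1$-semigroup, then $c(\KG(T))<c(T)$ \cite[Theorems 4.12.8 and 4.12.14]{RS}. Let $\ell(S)$ be the largest $k$ for which there is a chain of subsemigroups
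\begin{equation}\label{chain}
S\supseteq T_1\supseteq\KG(T_1)\supseteq T_2\supseteq\dots\supseteq T_k\supseteq\KG(T_k)
\end{equation}
in which each $T_i$ is a non-aperiodic $\mathcal T_1$-semigroup. Every such chain satisfies $k\le c(T_1)$, so that $\ell(S)\le c(S)$.

\section{The partial annular semigroup $\PA_n$}\label{full}

\subsection{Neutral elements}
Let $\bV$ be a pseudovariety. Call $s\in S$ \emph{$\bV$-neutral} if every relational morphism from $S$ to a member of $\bV$ relates $s$ to some idempotent. (In the usual terminology, $\{s\}$ is $\bV$-idempotent pointlike.) If $S$ has a $\bV$-neutral element that is not idempotent, then $S\notin\bV$.

Homomorphisms preserve idempotents, and a relational morphism into a divisor of a semigroup lifts to one into that semigroup. So in order to test $(\bW*\bV)$-neutrality it suffices to consider relational morphisms into semidirect products $W\rtimes T$ with $W\in\bW$ and $T\in\bV$.

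\begin{lemma}\label{Astep}
Let $h$ belong to a subgroup of $S$. Then $h$ is $\bA$-neutral. If $h$ is $\bV$-neutral, then it is $(\bA*\bV)$-neutral.
\end{lemma}

\begin{proof}
The first assertion is the second one for the trivial pseudovariety $\bV$. Consider a relational morphism into $A\rtimes T$ with $A\in\bA$ and $T\in\bV$. Composing it with the projection onto $T$, we see that $h$ is related to some $(a,t)$ with $t^2=t$. The sequence $(a,t)^j=(a({}^ta)^{j-1},t)$ is eventually constant, and its eventual value is idempotent. Since $h^j=h$ for arbitrarily large $j$, this idempotent is related to $h$.
\end{proof}

The next statement allows us to pass a group level.

\begin{proposition}\label{Gstep}
Let $e$ be an idempotent of a semigroup $S$, let $H$ be its $\gH$-class, and let $h\in H$. Let $\alpha,\beta\in S$ be $\bV$-neutral. Suppose that $x\in eS$, $y\in S$ and $j,k\ge1$ satisfy
\begin{enumerate}
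\item[(i)] $x\alpha^j=x$ and $\beta^{k+1}=\beta$;
\item[(ii)] $xy=e$ and $x\alpha y=h$;
\item[(iii)] $x\alpha\beta=x\beta^2$ and $x\beta\mathrel{\gR}e$.
\end{enumerate}
Then $h^k$ is $(\bG*\bV)$-neutral.
\end{proposition}

\begin{proof}
Let $U\subseteq S\times(G\rtimes T)$ be a relational morphism, where $G\in\bG$ and $T\in\bV$. Denote the components of $u\in U$ by $u_S,u_G,u_T$. For $u,v\in U$ with $u_T=v_T$ put $\delta(u,v)=u_Gv_G^{-1}\in G$. If $u_T=v_T=z_T$ and $w\in U$ is arbitrary, then
\begin{equation}\label{delta}
\delta(uw,vw)=\delta(u,v),\qquad\delta(u,v)\,\delta(v,z)=\delta(u,z).
\end{equation}

Let $f$ be an idempotent in the minimal ideal of the semigroup $U'=\{u\in U\mid u_S\in H\}$. Then $f_S=e$, and $F=fU'f$ is a group with identity $f$. It contains every $u\in fUf$ with $u_S\in H$. Let $F_0$ be the subgroup of all $u\in F$ with $u_T=f_T$. For $u,v\in F_0$ we have
\[
\delta(uv,f)=\delta(uv,fv)\,\delta(v,f)=\delta(u,f)\,\delta(v,f)
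\]
by \eqref{delta}. Hence
\[
P=\{(u_S,\delta(u,f))\mid u\in F_0\}
\]
is a subgroup of $H\times G$. It suffices to show that $(h^k,1)\in P$, for then $h^k$ is related to the idempotent $(f_G,f_T)$.

Elements of $P$ arise as follows. For $u,v\in fU$ with $u_T=v_T$ and for $s\in S$,
\begin{equation}\label{rule}
u_Ss\in H\ \text{ and }\ v_Ss=e\quad\Longrightarrow\quad(u_Ss,\delta(u,v))\in P .
\end{equation}
Indeed, take $w\in U$ with $w_S=s$. Then $u'=uwf$ and $v'=vwf$ lie in $F$ and have the same $T$-component. So $z=u'(v')^{-1}$ lies in $F_0$. It satisfies $z_S=u_Ss$ and $\delta(z,f)=\delta(u',v')=\delta(u,v)$, which proves \eqref{rule}.

By neutrality there are $a,b\in U$ with $a_S=\alpha$ and $b_S=\beta$ such that $a_T$ and $b_T$ are idempotent. Take $\tilde x\in U$ with $\tilde x_S=x$, and put $p=f\tilde xa^j$. Then $p_S=x$ and $(pa)_T=p_T$. By (ii) and \eqref{rule} we have $(h,\delta(pa,p))\in P$. Now put
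\[
u_i=pb^i,\qquad v_i=pab^i\qquad(1\le i\le k),\qquad u_{k+1}=u_1 .
\]
All these elements have $T$-component $p_Tb_T$. By \eqref{delta}, $\delta(v_i,u_i)=\delta(pa,p)$, and so
\[
(h,\delta(v_i,u_i))\in P\qquad(1\le i\le k).
\]
By (i) and (iii), the elements $v_i$ and $u_{i+1}$ have the same $S$-component $x\beta^{i+1}$, also when $i=k$. This component is $\gR$-related to $x\beta$, hence to $e$. So \eqref{rule} gives
\[
(e,\delta(u_{i+1},v_i))\in P\qquad(1\le i\le k).
\]
We multiply these $2k$ elements of $P$ in the order indicated by
\[
\delta(u_{k+1},v_k)\,\delta(v_k,u_k)\cdots\delta(u_2,v_1)\,\delta(v_1,u_1)=\delta(u_{k+1},u_1)=1 ,
\]
and obtain $(h^k,1)\in P$.
\end{proof}

\subsection{The complexity of $\PA_n$}
In this subsection neutrality refers to the semigroup $\PA_n$.

\begin{lemma}\label{descent}
Let $3\le m\le n$. If $\zeta_m$ and $\zeta_{m-1}$ are $\bV$-neutral, then $\zeta_{m-2}$ is $(\bG*\bV)$-neutral.
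\end{lemma}

\begin{proof}
We apply Proposition~\ref{Gstep} with $j=m$, $k=m-1$ and
\[
e=e_{m-2},\quad h=\zeta_{m-2},\quad\alpha=\zeta_m,\quad\beta=\zeta_{m-1},\quad x=\chi_m,\quad y=\chi_m^* .
\]
Condition (i) and the equality $xy=e$ are clear. The strings of $x\alpha$ are $\{i,(i+1)'\}$ for $i\le m-2$, and $\{m',1'\}$. In the product $(x\alpha)y$, the path starting at $i\le m-3$ ends at $(i+1)'$. The path starting at $m-2$ visits the middle points $m-1$, $m$, $1$ and ends at $1'$. Thus $x\alpha y=h$.

The point $m$ is a singleton of $\beta$, so right multiplication by $\beta$ destroys the outer string of $x$ and that of $x\alpha$. Hence $x\beta=e\beta\mathrel{\gR}e$. Moreover, $x\alpha\beta$ and $x\beta^2$ are both equal to the rook diagram with domain $[m-2]$ given by $i\mapsto i+2\pmod{m-1}$. So (iii) holds. Since $h$ has order $m-2$, we have $h^k=h$, and the claim follows.
\end{proof}

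\begin{proposition}\label{neutral}
If $k\ge0$ and $1\le m\le n-2k$, then $\zeta_m$ is $\bC_k$-neutral.
\end{proposition}

\begin{proof}
For $k=0$ use Lemma~\ref{Astep}. Suppose that the claim holds for $k$, and let $m\le n-2k-2$. Then $\zeta_{m+2}$ and $\zeta_{m+1}$ are $\bC_k$-neutral. So $\zeta_m$ is $(\bG*\bC_k)$-neutral by Lemma~\ref{descent}, and $\bC_{k+1}$-neutral by Lemma~\ref{Astep}.
\end{proof}

For $n\ge2$ and $k=\lfloor\frac n2\rfloor-1$, the non-idempotent element $\zeta_2$ is therefore $\bC_k$-neutral, and $\PA_n\notin\bC_k$. Together with \eqref{upper}, this proves our first main result.

\begin{theorem}\label{main}
For every $n\ge1$, the semigroup $\PA_n$ has complexity $\lfloor\frac n2\rfloor$.
\end{theorem}

The same argument applies to Rees quotients of the ideals.

\begin{corollary}
If $1\le s<t\le n$, then $c(I_t/I_s)=\lceil\frac{t-s}2\rceil$.
\end{corollary}

\begin{proof}
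By Lemma~\ref{local}, $c(I_t/I_s)$ is the complexity of $\PA_t/(\PA_t\cap I_s)$. The latter semigroup is inverse if $t-s\le2$, so the upper bound follows from Lemma~\ref{ideal}. The image of $\zeta_{s+1}$ in this semigroup is not idempotent, while $\zeta_{s+1}$ is $\bC_k$-neutral in $\PA_t$ for $k=\lceil\frac{t-s}2\rceil-1$. This gives the lower bound.
\end{proof}

\section{The subsemigroups of $\PA_n$}\label{subs}

Unless stated otherwise, $n\ge4$ is even in this section. We put
\[
r=n-2,\qquad I=I_r,\qquad e=e_r,\qquad H=H_r,\qquad N=\langle\zeta_r^2\rangle ,
\]
and we let $L$ and $R$ be the $\gL$-class and the $\gR$-class of $e$. The group $H$ acts freely on $R$ by left multiplication, and its orbits are the $\gH$-classes in $R$. Each of these splits into two $N$-orbits.

\subsection{Four kinds of subsemigroups}
Define
\begin{align*}
\fU_{n,d}&=\langle\zeta_n^d\rangle\cup I_{n-1}&&(d\mid n,\ d>1),\\
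\fV_{n,d}&=H_n\cup H_n\langle\zeta_{n-1}^d\rangle H_n\cup I&&(d\mid n-1,\ d>1).
\end{align*}
The first definition will also be used for $n=2$, where it gives an aperiodic monoid $\fU_{2,2}$. Let $\fW_n$ be obtained from $\PA_n$ by removing the elements of rank $r$ that have an outer string.

All these sets are proper submonoids, and so is $\fW_n^*$. For $\fV_{n,d}$, note that $e_{n-1}\zeta_n^ie_{n-1}\in I$ unless $\zeta_n^i=1$. For $\fW_n$, note that a product of diagrams without outer strings has no outer string. The following lemma is analogous to the descriptions of maximal subsemigroups of related monoids in \cite{EKMW}.

\begin{lemma}\label{cover}
Every proper subsemigroup of $\PA_n$ is contained in one of the monoids $\fU_{n,d}$, $\fV_{n,d}$, $\fW_n$, $\fW_n^*$.
\end{lemma}

\begin{proof}
Let $S$ be a subsemigroup contained in none of them. The set $S\cap H_n$ is empty or a subgroup, and $S$ lies in no $\fU_{n,d}$. So $H_n\subseteq S$. The elements of rank $n-1$ in $S$ then form the set $H_n(S\cap H_{n-1})H_n$. As $S$ lies in no $\fV_{n,d}$, we get $H_{n-1}\subseteq S$. By the first part of the proof of Lemma~\ref{generators}, $S$ contains all rook diagrams.

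Since $S\not\subseteq\fW_n$, some $\alpha\in S$ of rank $r$ has an outer string, and this string joins cyclically adjacent points. After multiplying by a power of $\zeta_n$ we may assume that it is $\{(n-1)',n'\}$. Then $\chi_n=\bar\alpha^{-1}\alpha\in S$. Dually, $\chi_n^*\in S$. So $S=\PA_n$ by Lemma~\ref{generators}.
\end{proof}

Two of the four kinds are easily dealt with.

\begin{lemma}\label{W}
The monoids $\fW_n$ and $\fW_n^*$ have complexity at most $\frac n2-1$.
\end{lemma}

\begin{proof}
Let $S$ be one of them. A through string of $\alpha\beta$ that is not just the concatenation of two through strings uses both an outer string of $\alpha$ and an inner string of $\beta$. Hence $\overline{\alpha\beta}=\bar\alpha\bar\beta$ for all $\alpha,\beta\in S\setminus I_{n-3}$. So $\alpha\mapsto\bar\alpha$ induces a homomorphism from $S/I_{n-3}$ to the quotient of the symmetric inverse monoid by its ideal of maps of rank at most $n-3$. It is injective on subgroups, and so $c(S/I_{n-3})\le1$ by Lemma~\ref{FL}. By \eqref{upper} we have $c(I_{n-3})\le\frac n2-2$. Now apply Lemma~\ref{ideal}.
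\end{proof}

\subsection{A refinement of the Ideal Theorem}
For $\fU_{n,d}$ and $\fV_{n,d}$ we shall cut the monoid inside the $\gJ$-class of rank $r$, separating $H/N$ from $N$.

Fix a set $L_0$ of representatives of the $\gH$-classes in $L$. By Green's lemma, every element of rank $r$ can be written uniquely as $ab$ with $a\in L_0$ and $b\in R$. Let $\approx$ be the equivalence on $\PA_n$ that is trivial on the elements of rank greater than $r$, has $I_{r-1}$ as one class, and in rank $r$ is given by
\[
ab\approx a'b'\iff a=a'\text{ and }Nb=Nb'\qquad(a,a'\in L_0,\ b,b'\in R).
\]
This is a congruence. Indeed, let $Nb=Nb'$ and $s\in\PA_n$. Then $Nbs=Nb's$, and this set lies in $R$ or in $I_{r-1}$. On the other side, either $sa\in I_{r-1}$, or $sa=a''h$ with $a''\in L_0$ and $h\in H$. In the latter case $Nhb=Nhb'$, because $H$ is abelian.

The proof of the next proposition follows the method of Tilson \cite{Tilson}: we pass to a variant of the Rhodes expansion and estimate the complexity of a derived semigroup.

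\begin{proposition}\label{refined}
If $S$ is a submonoid of $\PA_n$ containing $I$, then
\[
c(S)\le c(S/{\approx})+c(\fU_{r,2}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an expansion of $S/{\approx}$.}
For a word $w$ over the alphabet $S$, let $[w]\in S$ be its value, let $\tau(w)$ be the $\approx$-class of $[w]$, and put $\rk w=\rk[w]$. For $j\in\{r,r+1,r+2\}$ put $\lambda_j(w)=\tau(w_0)$, where $w_0$ is the longest (possibly empty) suffix of $w$ of rank at least $j$. Then
\begin{equation}\label{lambda}
\lambda_j(wv)=\begin{cases}\lambda_j(v)&\text{if }\rk v<j,\\ \tau(w_1v)&\text{if }\rk v\ge j,\end{cases}
\end{equation}
where $w_1$ is the longest suffix of $w$ with $\rk(w_1v)\ge j$. Since $j\ge r$, the class $\tau(v)$ determines which case occurs. In the second case $\lambda_j(wv)$ depends only on $w$ and $\tau(v)$.

Write $w\equiv w'$ if $\tau(w)=\tau(w')$ and $\lambda_j(wv)=\lambda_j(w'v)$ for all $j$ and all words $v$. This is a right congruence, and it has finite index by \eqref{lambda}. Applying \eqref{lambda} to the products $u\cdot wv$ and $u\cdot w'v$ shows that it is also a left congruence. Let $Q$ be the quotient monoid and $\hat w$ the class of $w$. The maps $\tau$ and $\lambda_j$ are well defined on $Q$.

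If $\tau(w)$ is idempotent, then $w^2\equiv w$. Indeed, if $\rk(wv)<j$, then $\lambda_j(w^2v)=\lambda_j(wv)$ by \eqref{lambda}; otherwise both sides equal $\tau(wv)$. So Lemma~\ref{FL}, applied to $\tau$, gives $c(Q)\le c(S/{\approx})$.

\emph{Step 2: the derived semigroup.}
Make $B=(Q\times S\times Q)\cup\{0\}$ a semigroup by putting $(q,s,q')(q',s',q'')=(q,ss',q'')$ and letting all other products be $0$. Let $D$ be the subsemigroup consisting of $0$ and all triples $f_w(q)=(q,[w],q\hat w)$. The pairs $(f_w,\hat w)$ form a subsemigroup of the wreath product $D^Q\rtimes Q$, and $(f_w,\hat w)\mapsto[w]$ maps it homomorphically onto $S$. Thus
\[
c(S)\le c(D)+c(Q)\le c(D)+c(S/{\approx}).
\]

Let $D'$ be the ideal of $D$ consisting of $0$ and the triples with middle entry in $I$. We claim that $D/D'$ is aperiodic. A non-zero element of a subgroup of $D/D'$ has the form $(\hat u,s,\hat u)$, where $s=[w]$ lies in a subgroup of $S$, has rank $j>r$, and $uw\equiv u$. Let $u_1$ be the longest suffix of $u$ with $\rk(u_1w)\ge j$. Since $s\mathrel{\gR}s^2$, it is also the longest suffix with $\rk(u_1w^2)\ge j$. From $\lambda_j(uw)=\lambda_j(uw^2)$ and $j>r$ we get $[u_1]s=[u_1]s^2$. But $[u_1]s$ has the same rank as $s$, so it is $\gL$-related to $s$. Hence $s=s^2$, proving the claim.

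By Lemma~\ref{ideal} we have $c(D)\le c(D')$. It remains to prove that $c(D')\le c(M)$, where
\[
M=\fU_{r,2}=N\cup(\PA_r\setminus H)\subseteq eSe .
\]

\emph{Step 3: factorizations.}
Put $\Lambda=D'\setminus\{0\}$. For each $\theta=(q,s,q')\in\Lambda$ we choose a factorization $s=a_\theta b_\theta$ with $a_\theta\in Ie$ and $b_\theta\in eI$. If $\rk s<r$, we use \eqref{factor}, so that both factors have rank less than $r$. Now let $\rk s=r$. Then $q'$ is represented by a word having a suffix of value $s$. Hence $\lambda_r(q')$ is the class of an element $ab$, with $a\in L_0$ and $b\in R$, that is $\gL$-related to $s$. We put $b_\theta=b$. Since $s\mathrel{\gL}b$ and $b=eb$, there is $a_\theta\in Ie$ with $s=a_\theta b_\theta$.

We claim that
\begin{equation}\label{sandwich}
b_\theta a_{\theta'}\in M\qquad\text{whenever }\theta,\theta'\in\Lambda\text{ and }\theta\theta'\ne0 .
\end{equation}
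Let $\theta=(q,s,q')$ and $\theta'=(q',s',q'')$, where $q'=\hat u$, $s'=[w]$ and $q''=\hat u\hat w$. The element $h=b_\theta a_{\theta'}$ lies in $\PA_r$, so we may assume that $h\in H$. Then $s$ and $s'$ have rank $r$. The longest suffix $u_0$ of $u$ of rank at least $r$ satisfies $[u_0]\approx ab_\theta$ for some $a\in L_0$. Therefore
\[
[u_0w]\approx ab_\theta s'=ahb_{\theta'},
\]
and this element has rank $r$. So $u_0w$ is the longest suffix of $uw$ of rank at least $r$, and $\lambda_r(q'')$ is the class of $ahb_{\theta'}$. By the choice of $b_{\theta'}$, it is also the class of $a'b_{\theta'}$ for some $a'\in L_0$. Thus $Nhb_{\theta'}=Nb_{\theta'}$, and so $h\in N$. This proves \eqref{sandwich}.

\emph{Step 4: a Rees matrix semigroup.}
Let $M^0$ be $M$ with a new zero adjoined. Put $P(\theta,\theta')=b_\theta a_{\theta'}$ if $\theta\theta'\ne0$, and $P(\theta,\theta')=0$ otherwise. By \eqref{sandwich}, the set $\mathcal M=\Lambda\times M^0\times\Lambda$ is a semigroup under
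\[
(\theta_1,m,\theta_2)(\theta_3,m',\theta_4)=(\theta_1,\,mP(\theta_2,\theta_3)m',\,\theta_4).
\]
Send $(\theta,0,\theta')$ to $0\in B$. For $m\in M$, send $(\theta,m,\theta')$ to $(q,a_\theta mb_{\theta'},q')$, where $q$ is the first entry of $\theta$ and $q'$ is the last entry of $\theta'$. This is a homomorphism $\mathcal M\to B$ which maps $(\theta,e,\theta)$ to $\theta$. So $D'$ divides $\mathcal M$.

Finally, let $Z$ be the semigroup of constant maps on $\Lambda\cup\{\infty\}$. To $(\theta,m,\theta')$ assign the function $g\colon\Lambda\cup\{\infty\}\to M^0$ with $g(\infty)=m$ and $g(\theta'')=P(\theta'',\theta)m$. The map $(\theta,m,\theta')\mapsto(\theta,(g,\theta'))$ embeds $\mathcal M$ in the direct product of the left zero semigroup on $\Lambda$ with the wreath product $M^0\wr Z$. Hence $c(D')\le c(\mathcal M)\le c(M)$.
\end{proof}

\subsection{The quotients by $\approx$}
Next we show that $\fU_{n,d}/{\approx}$ and $\fV_{n,d}/{\approx}$ have complexity at most $1$. Let $S$ be a submonoid of $\PA_n$ containing $I$, and let $\Gamma$ generate $S$ as a semigroup. By a \emph{flow} for $S$ we mean the following data:
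\begin{itemize}
\item a partition of $R$ into sets $X_\kappa$ $(\kappa\in K)$, each a union of $\gH$-classes;
\item an equivalence $\sim$ on $R$, each class of which lies in some $X_\kappa$;
\item for each $\alpha\in\Gamma$, a map $\kappa\mapsto\kappa\alpha$ on $K$ that is constant or the identity.
\end{itemize}
These are subject to two conditions.
\begin{enumerate}
\item[(a)] If $x,y\in R$ are $\gH$-related, then $x\sim y$ if and only if $Nx=Ny$.
\item[(b)] If $\alpha\in\Gamma$, $x,y\in X_\kappa$ and $x\alpha,y\alpha\in R$, then $x\alpha,y\alpha\in X_{\kappa\alpha}$, and $x\sim y$ if and only if $x\alpha\sim y\alpha$.
\end{enumerate}
The next lemma is a simple case of one direction of the Presentation Lemma \cite{AHNR,HRS}.

\begin{lemma}\label{flow}
If $S$ has a flow, then $c(S/{\approx})\le1$.
\end{lemma}

\begin{proof}
Let $Y=R/{\sim}$. By (b), right multiplication by $\alpha\in\Gamma$ induces a partial injection from the set of classes in $X_\kappa$ to the set of classes in $X_{\kappa\alpha}$. Extend it to a permutation $g_{\kappa,\alpha}$ of $Y$, and let $\alpha$ act on $Y\times K$ by $(C,\kappa)\mapsto(Cg_{\kappa,\alpha},\kappa\alpha)$. These maps generate a semigroup $W\in\bG*\bA$. Since $S/I$ embeds in an inverse semigroup, $c(W\times S/I)\le1$.

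Evaluating non-empty words over $\Gamma$ in $S/{\approx}$ and in $W\times S/I$ gives a relational morphism. Let $w$ be a word whose value in $W\times S/I$ is idempotent, and let $s$ be its value in $S$. By Lemma~\ref{FL} it suffices to show that $s^{\omega+1}\approx s^\omega$. This is clear if $\rk s^\omega<r$. If $\rk s^\omega>r$, then $s=s^2$, because $s$ is a non-zero idempotent of $S/I$.

So let $s^\omega=ax$ with $a\in L_0$ and $x\in R$, say $x\in X_\kappa$. Since $x\mathrel{\gL}s^\omega$, we have $xs^\omega=x$. Hence $x$ stays in $R$ when it is multiplied by any prefix of any power of $w$. By (b), for every $j\ge1$ the word $w^j$ maps $(x/{\sim},\kappa)$ to a pair with first entry $xs^j/{\sim}$. As $w$ acts idempotently, we get $xs\sim xs^\omega=x$. Moreover, $xs=xs^{\omega+1}$ is $\gL$-related to $s^{\omega+1}$, hence to $x$. So $Nxs=Nx$ by (a), and $s^{\omega+1}=a\,xs\approx ax=s^\omega$.
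\end{proof}

To construct flows we need to describe $R$. An element $x\in R$ has domain $[r]$ and no inner strings. We call the two points of $[n]\setminus\ran x$ its \emph{holes}. Either $x$ is a rook diagram, or its holes are cyclically adjacent and joined by an outer string. In the second case we say that $x$ is \emph{cupped}. Positions of holes are taken modulo $n$.

Let $x,y\in R$ and $x\alpha,y\alpha\in R$. The equivalence
\begin{equation}\label{inj}
Nx=Ny\iff Nx\alpha=Ny\alpha
\end{equation}
holds if $x\mathrel{\gH}y$, since $H$ acts freely on $R$. It also holds if $x,y,\alpha$ are all rook diagrams, since then $x\alpha\alpha^*=x$ and $y\alpha\alpha^*=y$.

Suppose that $x\in R$ has adjacent holes. Then cyclically consecutive points of $\ran x$ differ by $1$ or $3$ modulo $n$. Since $n$ is even, the \emph{parity}
\[
\pi(x)=l\bar x-l\bmod2
\]
does not depend on $l\in[r]$. This is the parity of through strings used in \cite{Auinger}. We have $\pi(\zeta_rx)=\pi(x)+1$, so $\pi$ separates the two $N$-orbits in the $\gH$-class of $x$. The following condition will take care of all generators in $I$.
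\begin{enumerate}
\item[(c)] If $x,y\in X_\kappa$ both have adjacent holes and at least one of them is cupped, then $x\sim y$ if and only if $\pi(x)=\pi(y)$.
\end{enumerate}

\begin{lemma}\label{lowrank}
Suppose that the sets $X_\kappa$ and the equivalence $\sim$ satisfy \textup{(a)} and \textup{(c)}. Then each $\alpha\in I$ satisfies \textup{(b)} for a suitable constant map on $K$.
\end{lemma}

\begin{proof}
If $\rk\alpha<r$ the condition is vacuous, so let $\rk\alpha=r$. All products $x\alpha$ that lie in $R$ are $\gL$-related to $\alpha$. They thus belong to one $\gH$-class, and this determines the constant map. Let $x,y\in X_\kappa$ and $x\alpha,y\alpha\in R$. If $x\mathrel{\gH}y$, use (a) and \eqref{inj}. So assume that $x$ and $y$ are not $\gH$-related.

For $z\in R$ we have $z\alpha\in R$ in exactly two situations:
\begin{itemize}
\item $\ran z=\dom\alpha$;
\item $\alpha$ has an inner string $\{i,i+1\}$, and $z$ is cupped with holes $\{i-1,i\}$ or $\{i+1,i+2\}$.
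\end{itemize}
The rook diagrams among these $z$ form one $\gH$-class, so $x$ or $y$ is cupped. It follows that the two points outside $\dom\alpha$ are adjacent, and that both $x$ and $y$ have adjacent holes.

Put $\varepsilon=\alpha\alpha^*$. Then $x\varepsilon$ and $y\varepsilon$ are $\gH$-related elements of $R$ with adjacent holes. In both situations above, multiplication by $\varepsilon$ moves the outer end of each through string by $0$ or $\pm2$, so it preserves $\pi$. By (c), \eqref{inj} and (a),
\[
x\sim y\iff\pi(x\varepsilon)=\pi(y\varepsilon)\iff Nx\varepsilon=Ny\varepsilon\iff Nx\alpha=Ny\alpha\iff x\alpha\sim y\alpha .\qedhere
\]
\end{proof}

\begin{lemma}\label{flowU}
Each monoid $\fU_{n,d}$ has a flow.
\end{lemma}

\begin{proof}
Take $\Gamma=\fU_{n,d}$ and $K=\{\circ\}\cup\mathbb Z/d\mathbb Z$. Let $X_\circ$ consist of the rook diagrams in $R$, with the $N$-orbits as $\sim$-classes. For $j\in\mathbb Z/d\mathbb Z$, let $X_j$ consist of the cupped elements with holes $\{i,i+1\}$ where $i\equiv j\pmod d$. This makes sense because $d\mid n$. Two elements of $X_j$ are declared equivalent if they have the same parity. Conditions (a) and (c) hold. By Lemma~\ref{lowrank}, it remains to treat generators of rank $n$ and $n-1$.

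Let the powers of $\zeta_n^d$ act as the identity on $K$. Such a power maps each $X_\kappa$ to itself. It permutes the $N$-orbits in $X_\circ$ and changes $\pi$ by a constant. So (b) holds.

Let $\alpha$ have rank $n-1$, say $\dom\alpha=[n]\setminus\{p\}$. Let it act on $K$ as the constant map with value $\circ$. If $x,x\alpha\in R$, then $p$ is a hole of $x$, and $x\alpha$ is a rook diagram. For $\kappa=\circ$, condition (b) follows from \eqref{inj}. If $x\in X_j$ and $x\alpha\in R$, then the holes of $x$ are $\{p-1,p\}$ or $\{p,p+1\}$. Since $d>1$, at most one of these pairs occurs in $X_j$. So all such $x$ are $\gH$-related, and (b) follows from (a) and \eqref{inj}.
\end{proof}

\begin{lemma}\label{flowV}
Each monoid $\fV_{n,d}$ has a flow.
\end{lemma}

\begin{proof}
Put $\eta=\zeta_{n-1}^d$ and $\Gamma=\{\zeta_n,\eta\}\cup I$, and let $K$ have one element. For distinct $p,q\in[n]$ let $t(p,q)\in\{1,\dots,n-1\}$ be the residue of $q-p$ modulo $n$. Then
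\[
t(p,q)+t(q,p)=n\equiv1\pmod d .
\]
Call $x\in R$ \emph{special} if its holes can be ordered as $(p,q)$ in such a way that $d\mid t(p,q)$. This ordering is then unique, because $d>1$.

For a hole $z$ of $x$, let $g_x(z)$ be the $l\in[r]$ for which $l\bar x$ is the last point of $\ran x$ before $z$ in the cyclic order. On the way from one hole $p$ to the other hole $q$ there are $t(p,q)-1$ points of $\ran x$. Hence $g_x(q)\equiv g_x(p)+t(p,q)-1\pmod r$. For special $x$, with holes $(p,q)$ ordered as above, define $\sigma(x)\in\mathbb Z/2\mathbb Z$ by
\begin{equation}\label{sigma}
\sigma(x)\equiv p+g_x(q)\equiv q+g_x(p)+1\pmod2 .
\end{equation}
The two expressions agree because $n$ and $r$ are even. Two special elements are declared equivalent if they have the same value of $\sigma$. The remaining $\sim$-classes are the $N$-orbits of non-special elements.

Left multiplication by $\zeta_r$ decreases $g_x$ by $1$ modulo $r$, so it changes $\sigma$. This gives (a). An element $x$ with holes $\{i,i+1\}$ is special, with $(p,q)=(i+1,i)$. For $l=g_x(i)$ we have $l\bar x\equiv i-1\pmod n$, whence $\sigma(x)\equiv i+1+l\equiv\pi(x)\pmod 2$. This gives (c). It also shows that all non-special elements are rook diagrams.

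By Lemma~\ref{lowrank} it remains to check (b) for $\alpha\in\{\zeta_n,\eta\}$. In view of \eqref{inj}, two things suffice for $x,x\alpha\in R$: that $x\alpha$ is special if and only if $x$ is, and that $\sigma(x\alpha)-\sigma(x)$ is the same for all such special $x$.

Right multiplication by $\zeta_n$ adds $1$ to both holes and preserves the corresponding values of $t$ and $g_x$. So it preserves both the special and the non-special elements, and it adds $1$ to $\sigma$.

If $x\eta\in R$, then the holes of $x$ are $n$ and some $z\in[n-1]$. Since $t(n,z)=z$, the element $x$ is special if and only if $z\equiv0$ or $z\equiv1\pmod d$. In the first case $(p,q)=(n,z)$, and $\sigma(x)\equiv g_x(z)$ by \eqref{sigma}. In the second case $(p,q)=(z,n)$, and $\sigma(x)\equiv g_x(z)+1$. The holes of $x\eta$ are $n$ and $z\bar\eta$. We have $z\bar\eta\equiv z\pmod d$, because $d\mid n-1$. We also have $g_{x\eta}(z\bar\eta)=g_x(z)$, because $\bar\eta$ preserves the cyclic order of $[n-1]$. So $x\eta$ is special if and only if $x$ is, and in that case $\sigma(x\eta)=\sigma(x)$.
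\end{proof}

\subsection{The complexity of proper subsemigroups}
Let $S$ be one of the monoids $\fU_{n,d}$ or $\fV_{n,d}$. Proposition~\ref{refined} and Lemmas~\ref{flow}, \ref{flowU} and \ref{flowV} show that
\[
c(S)\le1+c(\fU_{n-2,2}).
\]
Since $c(\fU_{2,2})=0$, induction gives $c(\fU_{m,2})\le\frac m2-1$ for all even $m\ge2$. Therefore $c(S)\le\frac n2-1$. With Lemmas~\ref{cover} and \ref{W} we arrive at our second main result.

\begin{theorem}\label{critical}
For even $n\ge4$, every proper subsemigroup of $\PA_n$ has complexity at most $\frac n2-1$.
\end{theorem}

The restriction on $n$ is needed: for $n=2$ and for odd $n$, the proper subsemigroup $\mathfrak A_n$ has the same complexity as $\PA_n$ \cite{Auinger}.

Let $\mathfrak{EA}_n$ be the submonoid of $\mathfrak A_n$ consisting of the diagrams in which every through string $\{i,j'\}$ satisfies $i\equiv j\pmod2$. Auinger \cite[Section 4.1]{Auinger} proved that $c(\mathfrak{EA}_n)=\frac n2-1$. His theorems on $\mathfrak{EA}_n$ and $\mathfrak A_n$ now extend as follows.

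\begin{corollary}
For even $n\ge4$, every semigroup $S$ with $\mathfrak{EA}_n\subseteq S\subsetneq\PA_n$ has complexity $\frac n2-1$.
\end{corollary}

We can also evaluate the bound of Rhodes and Tilson.

\begin{corollary}
For even $n\ge4$ we have $\ell(\PA_n)=\frac n2-1<c(\PA_n)$.
\end{corollary}

\begin{proof}
Every generating set of $\PA_n$ contains an element $\beta$ of rank $n-1$ and an element $\alpha\notin\fW_n$. Since $\rk\alpha=n-2$, the element $\beta$ is not a left multiple of $\alpha$. Every left multiple of $\beta$ has a primed singleton, while $\alpha$ has none. So $\alpha$ and $\beta$ are incomparable in the $\gL$-order, and $\PA_n$ is not a $\mathcal T_1$-semigroup. In any chain \eqref{chain} for $\PA_n$ the subsemigroup $T_1$ is therefore proper, and $k\le c(T_1)\le\frac n2-1$ by Theorem~\ref{critical}.

Conversely, it is shown in \cite[Section 4.1]{Auinger} that, for even $m\ge6$, the monoid $\mathfrak{EA}_m$ has a non-aperiodic $\mathcal T_1$-subsemigroup whose type II subsemigroup contains a copy of $\mathfrak{EA}_{m-2}$. Since $\mathfrak{EA}_4$ contains a group of order $2$, this yields a chain of length $\frac n2-1$.
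\end{proof}

In the last application $n$ is arbitrary. The \emph{Motzkin monoid} consists of the elements of $\PA_n$ that can be drawn without crossings in a rectangle, with $1,\dots,n$ and $1',\dots,n'$ in order on opposite sides. It contains all order-preserving partial injections, in particular $\zeta_1$, as well as all $\chi_m$ and $\chi_m^*$.

\begin{corollary}
Let $n\ge1$, let $S$ be a submonoid of $\PA_n$ containing the Motzkin monoid, and let $m$ be the largest number with $\zeta_m\in S$. Then $c(S)=\lfloor\frac m2\rfloor$.
\end{corollary}

\begin{proof}
Let $\alpha\in S$ have rank $j$, and let $\rho\colon[j]\to\dom\alpha$ and $\rho'\colon\ran\alpha\to[j]$ be the order-preserving bijections. Then $\rho\alpha\rho'$ lies in the $\gH$-class of $e_j$, and $\alpha=(\alpha\rho')(\rho\alpha\rho')^{-1}(\rho\alpha)$. So $\alpha$ is $\gJ$-related to $e_j$ in $S$. Let $t$ be the largest number for which $S\cap H_t$ is non-trivial, and let $t=1$ if there is none. Then $Se_tS=S\cap I_t$, and $S/Se_tS$ is aperiodic. By Lemmas~\ref{ideal} and \ref{local}, $c(S)=c(e_tSe_t)$.

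Suppose that $\zeta_j^d\in S$ with $0<d<j$. Deleting the string of $\zeta_j^d$ that ends at $j'$, and renumbering domain and range in order, gives $\zeta_{j-1}^d$. Deleting instead the string that starts at $j$ gives $\zeta_{j-1}^{d-1}$. Both operations are multiplications by order-preserving partial injections, so $\zeta_{j-1}\in S$. It follows that $t\in\{m,m+1\}$. It also follows that $\PA_m\subseteq S$, by Lemma~\ref{generators} if $m\ge2$ and trivially if $m=1$.

Thus $\PA_m\subseteq e_tSe_t\subseteq\PA_t$. If $t=m$, or if $t=m+1$ is odd, the claim follows from Theorem~\ref{main}. If $t=m+1$ is even, then $S\cap H_t$ is a proper non-trivial subgroup of $H_t$. So $t\ge4$ and $e_tSe_t\ne\PA_t$, and the claim follows from Theorems~\ref{main} and \ref{critical}.
\end{proof}

For even $n\ge4$, every semigroup between $\mathfrak A_n$ and $P\mathfrak B_n$ has complexity $\frac n2-1$ or $\frac n2$ by \cite{Auinger}. The results above decide between the two values for all such semigroups that are comparable with $\PA_n$ under inclusion. We do not know a criterion that covers the whole interval.

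\begin{thebibliography}{99}

\bibitem{Auinger} K.~Auinger, \emph{Krohn--Rhodes complexity of Brauer type semigroups}, Port. Math. \textbf{69} (2012), 341--360; arXiv:1202.4982.

\bibitem{AHNR} B.~Austin, K.~Henckell, C.~Nehaniv, J.~Rhodes, \emph{Subsemigroups and complexity via the presentation lemma}, J. Pure Appl. Algebra \textbf{101} (1995), 245--289.

\bibitem{EKMW} J.~East, J.~Kumar, J.~D.~Mitchell, W.~A.~Wilson, \emph{Maximal subsemigroups of finite transformation and diagram monoids}, J. Algebra \textbf{504} (2018), 176--216.

\bibitem{Fernandes} V.~H.~Fernandes, \emph{The monoid of all injective orientation preserving partial transformations on a finite chain}, Comm. Algebra \textbf{28} (2000), 3401--3426.

\bibitem{HRS} K.~Henckell, J.~Rhodes, B.~Steinberg, \emph{An effective lower bound for group complexity of finite semigroups and automata}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1815--1857.

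\bibitem{Jones} V.~F.~R.~Jones, \emph{A quotient of the affine Hecke algebra in the Brauer algebra}, Enseign. Math. \textbf{40} (1994), 313--344.

\bibitem{KR} K.~Krohn, J.~Rhodes, \emph{Algebraic theory of machines I. Prime decomposition theorem for finite semigroups and machines}, Trans. Amer. Math. Soc. \textbf{116} (1965), 450--464.

\bibitem{master} S.~Margolis, J.~Rhodes, \emph{Master list of examples in complexity theory of finite semigroup theory}, arXiv:2501.18300.

\bibitem{MRgraph} S.~Margolis, J.~Rhodes, \emph{The Margolis--Rhodes monoid of a graph}, arXiv:2609.39370.

\bibitem{MRS1} S.~Margolis, J.~Rhodes, A.~Schilling, \emph{Decidability of Krohn--Rhodes complexity $c=1$ of finite semigroups and automata}, arXiv:2110.10373.

\bibitem{MRS2} S.~Margolis, J.~Rhodes, A.~Schilling, \emph{Decidability of Krohn--Rhodes complexity for all finite semigroups and automata}, arXiv:2406.18477.

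\bibitem{Nehaniv} C.~L.~Nehaniv, \emph{Maximal subsemigroups of complexity $n$ in transformation monoids of complexity $2n+1$}, arXiv:2612.02521.

\bibitem{fundamental} J.~Rhodes, \emph{The fundamental lemma of complexity for arbitrary finite semigroups}, Bull. Amer. Math. Soc. \textbf{74} (1968), 1104--1109.

\bibitem{kernel} J.~Rhodes, \emph{Kernel systems---a global study of homomorphisms on finite semigroups}, J. Algebra \textbf{49} (1977), 1--45.

\bibitem{wild} J.~Rhodes, \emph{Applications of Automata Theory and Algebra} (C.~L.~Nehaniv, ed.), World Scientific, 2010.

\bibitem{RS} J.~Rhodes, B.~Steinberg, \emph{The $\mathfrak q$-theory of Finite Semigroups}, Springer, New York, 2009.

\bibitem{RT} J.~Rhodes, B.~Tilson, \emph{Improved lower bounds for the complexity of finite semigroups}, J. Pure Appl. Algebra \textbf{2} (1972), 13--71.

\bibitem{Tilson} B.~Tilson, \emph{Complexity of semigroups and morphisms}, Chapter XII in S.~Eilenberg, \emph{Automata, Languages and Machines}, Vol.~B, Academic Press, New York, 1976.

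\end{thebibliography}
\end{document}
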